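\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\stX}{\mathcal{X}}
\newcommand{\stY}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\agH}{\mathsf{H}}
\newcommand{\D}[1]{\mathsf{D}(#1)}
\newcommand{\kb}{\bar k}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
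\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The classification of Cox rings of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Cox rings of an algebraic stack up to graded isomorphism, and so obtain a necessary and sufficient condition for uniqueness. For a projective variety over a perfect field, the Cox rings are classified by the quotient of an $\Ext$-group by a finite subgroup, and every finite subgroup occurs for suitable smooth threefolds. This answers a question of Hochenegger, Martinengo and Tonini. For smooth projective varieties with finitely generated Picard group in characteristic zero, we show that only finitely many Cox sheaves have the same Cox ring, even when the grading is forgotten.
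\end{abstract}

\maketitle

\section{Introduction}

Consider an algebraic stack $\stX$ and its ring of functions $A=H^0(\OO_\stX)$. To turn
\[
\bigoplus_{\shL\in\Pic(\stX)}H^0(\stX,\shL)
\]
into a \emph{Cox ring}, one chooses a \emph{Cox sheaf}, that is, a compatible system of multiplications between the line bundles. Hochenegger, Martinengo and Tonini proved that Cox sheaves exist and that their isomorphism classes form a torsor under
\[
E(\stX)=\Ext^1(\Pic(\stX),A^*).
\]
Their main theorem \cite[Thm.~3.7]{HMT} deduces that the Cox ring is unique if $E(\stX)=0$. They note that the converse fails for $\mathcal B\mu_m$, where non-trivial line bundles have no sections, and ask whether it can fail for a smooth projective variety \cite[Ex.~3.10]{HMT}.

Here we classify the rings themselves. Unless we say otherwise, an isomorphism of Cox rings is an isomorphism of $A$-algebras preserving every degree. We write $\D G$ for the diagonalisable group scheme with character group $G$. The general answer is the following; see Theorem~\ref{thm:class} and Proposition~\ref{prop:proj}.

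\begin{maintheorem}\label{main:class}
Let $R$ be a Cox ring of an algebraic stack $\stX$. The stack $\stX^\sharp=[\Spec R/\D{\Pic(\stX)}]$ does not depend on $R$. Let $\Aut(\stX^\sharp,\T)$ be the group of its $A$-automorphisms that fix the classes of the tautological line bundles. There is a natural homomorphism
\[
\delta\colon\Aut(\stX^\sharp,\T)\to E(\stX),
\]
with image denoted $N(\stX)$, such that the isomorphism classes of Cox rings of $\stX$ form a torsor under $E(\stX)/N(\stX)$. So the Cox ring is unique if and only if $\delta$ is surjective.

If $\stX$ is a projective $A$-scheme, the source of $\delta$ can be replaced by the group of $A$-automorphisms of $\stX$ acting trivially on $\Pic(\stX)$.
\end{maintheorem}

The proof is formal, and most of the paper is spent on determining $N(\stX)$. For proper stacks it is controlled by a finite subgroup of the Picard group; see Theorem~\ref{thm:rig}.

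\begin{maintheorem}\label{main:rig}
Let $\stX$ be a geometrically integral algebraic stack of finite type over a field $k$ of characteristic zero. Assume that $\Pic(\stX)$ is finitely generated and that all $H^0(\stX,\shL)$ are finite dimensional. Then the graded automorphisms of a Cox ring form a linear algebraic group $\agH$. Let $\Pic^\rig(\stX)\subseteq\Pic(\stX)$ be the character group of the image of $\D{\Pic(\stX)}$ in $\pi_0(\agH)$.
\begin{itemize}
\item The image of $N(\stX)$ in $\Ext^1(\Pic^\rig(\stX),k^*)$ is finite.
\item If $\agH$ has a split maximal torus and $\pi_0(\agH)$ is constant, the isomorphism classes of Cox rings form a torsor under $\Ext^1(\Pic^\rig(\stX),k^*)$.
\end{itemize}
\end{maintheorem}

On a noetherian, normal and excellent stack, the Cox rings of rank one reflexive sheaves are the Cox rings of the regular locus \cite[Cor.~3.13]{HMT}. Applied to that locus, both theorems therefore cover these rings too.

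For projective schemes we have a sharp result, with no assumption on the singularities or on the Picard group; see Theorems~\ref{thm:finite} and~\ref{thm:realise} and Corollary~\ref{cor:fields}. Varieties are always geometrically integral.

\begin{maintheorem}\label{main:proj}
Let $k$ be a perfect field.
\begin{enumerate}
\item If $X$ is a projective $k$-scheme with $H^0(\OO_X)=k$, then $N(X)$ is finite.
\item For every finite abelian group $T$ and every finite subgroup $N\subseteq\Ext^1(T,k^*)$ there is a smooth projective threefold $X$ with $\Pic(X)=\ZZ\oplus T$ and $N(X)=N$.
\item There is a smooth projective variety $X$ over $k$ with $E(X)\neq0$ and a unique Cox ring if and only if $1<[k^*:k^{*\ell}]<\infty$ for some prime $\ell$. If there is no such prime, then for every $X$ as in (1) the Cox ring is unique if and only if $E(X)=0$.
\end{enumerate}
\end{maintheorem}

So the question of \cite{HMT} has a positive answer over $\mathbb R$, $\QQ_p$ and $\mathbb F_q$ for $q>2$, and a negative answer over number fields. An explicit case is the real curve $y^2=-(x^2+1)(x^2+4)$, which has two Cox sheaves and one Cox ring.

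Finally, finiteness survives when the grading is dropped; see Theorem~\ref{thm:ungraded} and Corollary~\ref{cor:ungraded}. The Cox ring need not be finitely generated here.

\begin{maintheorem}\label{main:ungraded}
Let $X$ be a smooth projective variety with finitely generated Picard group over a field $k$ of characteristic zero. Then any given $k$-algebra is isomorphic, as an ungraded algebra, to the Cox ring of only finitely many Cox sheaves on $X$. In particular, over a number field all Cox rings of $X$ are isomorphic as ungraded algebras if and only if $\Pic(X)$ is torsion free.
\end{maintheorem}

Examples~\ref{ex:toric} and~\ref{ex:imperfect} show that Theorem~\ref{main:proj}(1) needs both projectivity and a perfect field. Example~\ref{ex:elliptic} shows that Theorem~\ref{main:ungraded} needs finite generation of $\Pic(X)$. Over imperfect fields, Theorem~\ref{main:proj}(2) still holds, and we answer the question of \cite{HMT} when the field is finitely generated (Proposition~\ref{prop:fg}). We do not answer it for all imperfect fields, and we do not know whether Theorem~\ref{main:ungraded} holds in positive characteristic.

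The classification of Cox sheaves is analogous to that of torsors in \cite[Thm.~1.5.1]{CTS}. Derenthal and Pieropan \cite[Thm.~1.1]{DP} prove that Cox sheaves and Cox rings of a variety are equivalent when the relevant classes are generated by effective ones. This does not conflict with our examples, because their morphisms of Cox rings must preserve the divisor of each homogeneous element. Over algebraically closed fields, automorphisms are lifted to the Cox ring in \cite{AG} and \cite[\S4.2]{ADHL}. The map $\delta$ is the obstruction to such a lifting over a general base; for twisted forms of toric varieties, see \cite{Du}. Our threefolds refine the Godeaux--Serre construction \cite{Se,Ra}, and the proof of Theorem~\ref{main:ungraded} uses the specialisation of birational maps from \cite{MM}.

Section~\ref{sec:twists} treats stacks and proves Theorems~\ref{main:class} and~\ref{main:rig}. Section~\ref{sec:proj} is about projective schemes, and Section~\ref{sec:ungraded} is about ungraded isomorphisms.

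\section{Twists of families and their Cox rings}\label{sec:twists}

\subsection{Generalities on twists}

Let $G$ be an abelian group and $\stY$ a stack with $H^0(\OO_\stY)=A$. Following \cite[\S2]{HMT}, a \emph{$G$-family} $\F$ consists of line bundles $\F_g$, with $\F_0=\OO_\stY$, and of associative, commutative and unital isomorphisms $\F_g\otimes\F_h\to\F_{g+h}$. Equivalently, $\Spec_\stY\bigoplus_g\F_g$ is a $\D G$-torsor. Families can be pulled back, tensored, inverted and restricted to subgroups of $G$. We put $R_\F=\bigoplus_gH^0(\F_g)$.

A \emph{Cox family}, which is the same as a Cox sheaf, is a $\Pic(\stY)$-family with $[\F_g]=g$ for all $g$. The ring $R_\F$ is then a Cox ring. Every algebraic stack has a Cox family \cite[Thm.~3.3]{HMT}.

By a \emph{cocycle} we mean a normalised symmetric $2$-cocycle $c\colon G\times G\to A^*$. Cocycles modulo coboundaries form the group $\Ext^1(G,A^*)$. The \emph{twist} $\F^c$ of a family, or $S^c$ of a $G$-graded $A$-algebra, is obtained by multiplying the product in degrees $(g,h)$ by $c(g,h)$. Up to isomorphism it depends only on $[c]$. We have $R_{\F^c}=(R_\F)^c$, and a graded homomorphism $S_1\to S_2$ is also a graded homomorphism $S_1^c\to S_2^c$. The next lemma is contained in \cite[Thm.~3.3]{HMT}.

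\begin{lemma}\label{lem:twist}
If $\F$ and $\F'$ are $G$-families with $\F_g\simeq\F'_g$ for all $g$, then $\F'\simeq\F^c$ for a unique class $[c]\in\Ext^1(G,A^*)$.
\end{lemma}

\begin{proof}
Identify $\F'_g$ with $\F_g$, by the identity if $g=0$. The two products then differ by automorphisms of line bundles, that is, by elements of $A^*$, and these form a cocycle. Changing the identifications changes it by an arbitrary coboundary.
\end{proof}

\begin{definition}
Let $\Aut(\stY,\F)$ be the group of isomorphism classes of self-equivalences $\sigma$ of $\stY$ over $A$ with $\sigma^*\F_g\simeq\F_g$ for all $g$. Define
\[
\delta\colon\Aut(\stY,\F)\to\Ext^1(G,A^*)\quad\text{by}\quad\sigma^*\F\simeq\F^{\delta(\sigma)}.
\]
For a Cox family we denote the source by $\Aut_{\Pic}(\stY)$.
\end{definition}

Pullback along an $A$-morphism commutes with twisting. Hence $\delta$ is a homomorphism, and it does not change when $\F$ is twisted. It is also compatible with restriction to subgroups of $G$.

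\begin{remark}\label{rem:explicit}
Let $X$ be a normal projective variety over $k$ and $D$ a Cartier divisor with $nD=\dv f$. Adjoining an $n$-th root of $f$ defines a $\ZZ/n$-family with $\F_1=\OO(D)$. Its twist by $a\in k^*/k^{*n}=\Ext^1(\ZZ/n,k^*)$ is the family defined by $af$. Thus $\sigma^*f=afu^n$ with $a\in k^*$ and $u\in k(X)^*$ implies $\delta(\sigma)=a$.
\end{remark}

\begin{remark}\label{rem:ext}
For abelian groups $G'\subseteq G$ and $B$, the restriction $\Ext^1(G,B)\to\Ext^1(G',B)$ is surjective, and it is bijective if $G/G'$ is free. Let $\ell$ be a prime. Factoring multiplication by $\ell$ as $G\to\ell G\subseteq G$ gives
\[
\Ext^1(G,B)/\ell\simeq\Ext^1(G[\ell],B),
\]
which is a product of copies of $B/\ell B$.
\end{remark}

\begin{remark}\label{rem:kummer}
Let $G$ be finitely generated and $A=k$ a field of characteristic zero. Any cocycle has the form $c(g,h)=b_gb_h/b_{g+h}$ with $b_g\in\kb^*$. Multiplication by $b_g$ in degree $g$ is an isomorphism $\theta\colon S^c\otimes\kb\to S\otimes\kb$. For $s\in\Gal(\kb/k)$, the automorphism ${}^s\theta\circ\theta^{-1}$ is the action of
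\[
e_s=(g\mapsto s(b_g)/b_g)\in\D G(\kb).
\]
By Kummer theory, $[c]\mapsto[e]$ is an isomorphism $\Ext^1(G,k^*)\simeq H^1(k,\D G)$, natural in $G$.
\end{remark}

\subsection{The classification for arbitrary stacks}

Let $\stX$ be an algebraic stack, $G=\Pic(\stX)$, and $R$ a Cox ring. Let $\stX^\sharp=[\Spec R/\D G]$ be the quotient in the fpqc topology. Its objects over an $A$-scheme are the pairs $(\G,u)$ of a $G$-family $\G$ and a graded $A$-algebra homomorphism $u\colon R\to R_\G$. The torsor $\Spec R\to\stX^\sharp$ corresponds to the tautological family $\T\colon(\G,u)\mapsto\G$. Hence $R_\T=R$, and in particular $H^0(\OO_{\stX^\sharp})=A$.

Every other Cox ring is a twist $R^c$. The functor $(\G,u)\mapsto(\G^c,u)$ is an equivalence
\begin{equation}\label{eq:hull}
[\Spec R/\D G]\to[\Spec R^c/\D G]
\end{equation}
which pulls the tautological family back to $\T^c$. So $\stX^\sharp$, $\Aut(\stX^\sharp,\T)$ and $\delta$ are independent of $R$. Let $N(\stX)\subseteq E(\stX)$ be the image of $\delta$.

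\begin{theorem}\label{thm:class}
We have $R^c\simeq R$ if and only if $[c]\in N(\stX)$. The isomorphism classes of Cox rings of $\stX$ form a torsor under $E(\stX)/N(\stX)$.
\end{theorem}

\begin{proof}
If $\sigma$ is a self-equivalence of $\stX^\sharp$ with $\sigma^*\T\simeq\T^c$, then pullback of sections is an isomorphism $R=R_\T\to R_{\sigma^*\T}\simeq R^c$.

Conversely, an isomorphism $R\to R^c$ induces an equivalence $[\Spec R^c/\D G]\to[\Spec R/\D G]$ respecting the tautological families. Its composite with \eqref{eq:hull} is a self-equivalence $\sigma$ of $\stX^\sharp$ with $\sigma^*\T\simeq\T^c$.

By Lemma~\ref{lem:twist}, the abelian group $E(\stX)$ acts transitively on the isomorphism classes of Cox rings. We have just shown that the stabiliser is $N(\stX)$.
\end{proof}

\begin{proposition}\label{prop:proj}
Let $X$ be a projective scheme over $A=H^0(\OO_X)$, with Cox families $\F$ and $\F'$. Every isomorphism $\phi\colon R_\F\to R_{\F'}$ is induced by some $\sigma\in\Aut_{\Pic}(X)$ and an isomorphism $\sigma^*\F\simeq\F'$. Hence $N(X)=\delta(\Aut_{\Pic}(X))$.
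\end{proposition}

\begin{proof}
Let $h$ be an ample class and $R=R_\F$. Then $X=\Proj\bigoplus_{n\geq0}R_{nh}$. For $s\in R_{nh}$ with $n>0$, the open set $X_s$ is affine and $\bigoplus_g\F_g(X_s)=R[s^{-1}]$. The same holds for $\F'$. So $\phi$ induces an automorphism $\sigma$ of $X$ with $\sigma^{-1}(X_s)=X_{\phi(s)}$, and the localisations of $\phi$ glue to an isomorphism $\sigma^*\F\simeq\F'$. Since $\F'_g\simeq\F_g$, we get $\sigma\in\Aut_{\Pic}(X)$. Conversely, each $\sigma\in\Aut_{\Pic}(X)$ gives $R\simeq R^{\delta(\sigma)}$ by pullback.
\end{proof}

\subsection{Stacks with finite dimensional spaces of sections}

In this subsection $\stX$ and $k$ are as in Theorem~\ref{main:rig}, so that $A=k$. Let $\agH\subseteq\prod_g\mathrm{GL}(R_g)$ be the closed subgroup scheme of graded algebra automorphisms of $R$. It is the same for all twists of $R$. The grading gives a homomorphism $\iota\colon\D G\to\agH$ with central image.

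\begin{lemma}
The group scheme $\agH$ is of finite type.
\end{lemma}

\begin{proof}
The ratios of sections of equal degree form a subfield of the function field of an integral smooth chart of $\stX$, so they form a finitely generated field. Choose finitely many non-zero pieces $R_{g_i}$ whose ratios generate this field, and whose degrees generate the group $\langle g\mid R_g\neq0\rangle$. Every homogeneous $r\in R$ then satisfies $ra=b$ for homogeneous elements $a\neq0$ and $b$ of the subalgebra generated by the $R_{g_i}$.

As $\stX$ is geometrically integral, $a$ remains a non-zero-divisor over every extension field. So the kernel of $\agH\to\prod_i\mathrm{GL}(R_{g_i})$ has no non-trivial field-valued point. Affine group schemes in characteristic zero are reduced. The kernel is therefore trivial, and the map is a closed immersion.
\end{proof}

Define $G^\rig=\Pic^\rig(\stX)\subseteq G$ by $\iota^{-1}(\agH^0)=\D{G/G^\rig}$. Then $\D{G^\rig}$ is a central subgroup of $\pi_0(\agH)$.

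\begin{theorem}\label{thm:rig}
Let $\rho\colon E(\stX)\to\Ext^1(G^\rig,k^*)$ be the restriction, which is surjective. Then $\rho(N(\stX))$ is finite, and it is zero if $\pi_0(\agH)$ is constant. If $\agH$ has a split maximal torus, then $\ker\rho\subseteq N(\stX)$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:kummer} and Galois descent, $N(\stX)$ is the kernel of the map $H^1(k,\D G)\to H^1(k,\agH)$. So $\rho(N(\stX))$ lies in the kernel of $H^1(k,\D{G^\rig})\to H^1(k,\pi_0(\agH))$. This kernel is the cokernel of
\[
\pi_0(\agH)(k)\to(\pi_0(\agH)/\D{G^\rig})(k).
\]
It is finite, and it vanishes if $\pi_0(\agH)$ is constant.

A class in $\ker\rho$ comes from $H^1(k,\iota^{-1}(\agH^0))$. The image of $\iota^{-1}(\agH^0)$ consists of central semisimple elements of the connected group $\agH^0$, so it lies in every maximal torus. If one of these is split, the class dies in $H^1(k,\agH)$ by Hilbert's Theorem 90.
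\end{proof}

\begin{example}\label{ex:toric}
Let $\mu_3$ act on $\PP^2_\QQ$ with weights $0,1,2$. Let $\stX$ be either the smooth proper stack $[\PP^2/\mu_3]$, or the smooth quasi-projective surface obtained from it by removing the three fixed points. Then $G=\ZZ\oplus\ZZ/3$ and $R=\QQ[x_0,x_1,x_2]$ with $\deg x_i=(1,i)$. Hence $\agH=\Gm^3$ and $G^\rig=0$. The Cox ring is unique, and $N(\stX)=\QQ^*/\QQ^{*3}$ is infinite.
\end{example}

\section{Uniqueness of Cox rings of projective schemes}\label{sec:proj}

We first bound $N(X)$, and then show that the bound cannot be improved. Together these results decide over which perfect fields the condition $E(X)=0$ is necessary for uniqueness.

\subsection{Finiteness}

\begin{theorem}\label{thm:finite}
Let $X$ be a projective scheme over a field $k$ with $H^0(\OO_X)=k$. Then $N(X)$ has finite exponent. If $k$ is perfect, then $N(X)$ is finite.
\end{theorem}

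\begin{proof}
Let $G=\Pic(X)$, let $\F$ be a Cox family and put $\Gamma=\Aut_{\Pic}(X)$. As $\Gamma$ fixes the class of a very ample line bundle $\shL$, it embeds in $\mathrm{PGL}(H^0(\shL))(k)$. Its Zariski closure is a smooth linear algebraic group acting on $X$. Let $H$ be the identity component of this closure. Then $\Gamma^0=\Gamma\cap H(k)$ is dense in $H$ and has finite index in $\Gamma$. By Proposition~\ref{prop:proj}, it suffices to find $q\geq1$ with $q\,\delta(\Gamma^0)=0$, where $q=1$ if $k$ is perfect.

Let $a,p\colon H\times X\to X$ be the action and the projection. The line bundle $a^*\F_g\otimes p^*\F_g^{-1}$ defines a morphism $H\to\Pic_{X/k}$. It vanishes on $\Gamma^0$, hence identically. So this line bundle is the pullback of its direct image $\M_g$, a line bundle on $H$ \cite[\S8.1, Prop.~4]{BLR}. The $\M_g$ form a $G$-family $\M$, whose fibre $\M(1)$ is canonically trivial. For $\gamma\in\Gamma^0$ we have $\gamma^*\F\simeq\F\otimes_k\M(\gamma)$. Thus $\delta(\gamma)$ is the class of the family $\M(\gamma)$ on $\Spec k$.

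By Borel's fixed point theorem, over some finite normal extension $k'/k$ there are a Borel subgroup $B\subseteq H_{k'}$ and a point $x\in X(k')$ fixed by $B$. The orbit map factors through a morphism $o\colon V=H_{k'}/B\to X_{k'}$. Restricting to $H_{k'}\times\{x\}$, we see that $\M_{k'}$ is the pullback of the family $o^*\F\otimes\F(x)^{-1}$ on $V$.

Let $G_1$ be the kernel of $o^*\colon G\to\Pic(V)$. The Picard group of a flag variety is free of finite rank, hence so is $G/G_1$. Since $H^0(\OO_V)=k'$, a trivial line bundle on $V$ has a unique section with a given value at the base point. For $g\in G_1$ we obtain in this way nowhere vanishing sections $\tau_g$ of $\M_g$ over $H_{k'}$ with
\[
\tau_g(1)=1\quad\text{and}\quad\tau_g\tau_h=\tau_{g+h}.
\]

For $s\in\Aut(k'/k)$, the map $g\mapsto s(\tau_g)/\tau_g$ is a homomorphism from $G_1$ to the group of units on $H_{k'}$ with value $1$ at the identity. By Rosenlicht's unit theorem \cite{Ro}, the target is free of finite rank. Let $G_2$ be the intersection of the kernels of these finitely many homomorphisms. Then $G_1/G_2$ is free of finite rank, and so is $G/G_2$.

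For $g\in G_2$, the sections $\tau_g$ descend to the fixed field $k_1$ of $\Aut(k'/k)$. So $\M_{|G_2}$ is trivial on $H_{k_1}$, and $\delta(\Gamma^0)$ maps to zero in
\[
\Ext^1(G_2,k_1^*)\simeq\Ext^1(G,k_1^*).
\]
If $k$ is perfect, then $k_1=k$ and we are done. Otherwise $k_1^q\subseteq k$ for a power $q$ of the characteristic. The $q$-th power map of $k^*$ then factors through $k_1^*$, so $q\,\delta(\Gamma^0)=0$.
\end{proof}

\subsection{Realisation of finite subgroups}

\begin{theorem}\label{thm:realise}
Let $k$ be any field, $T$ a finite abelian group and $N\subseteq\Ext^1(T,k^*)$ a finite subgroup. There is a smooth projective threefold $X$ over $k$ with $\Pic(X)=\ZZ\oplus T$ and $N(X)=N$.
\end{theorem}

\begin{proof}
\emph{Step 1: a finite group scheme.} Put $D=\D T$ and identify $\Ext^1(T,k^*)$ with $H^1_{\mathrm{fppf}}(k,D)$ by Lemma~\ref{lem:twist}. In the category of abelian fppf sheaves, the image of $\Ext^1(\ZZ/n,D)\to\Ext^1(\ZZ,D)=H^1(k,D)$ is the $n$-torsion. Writing $N$ as a sum of cyclic groups, we obtain an extension of finite commutative group schemes
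\[
0\to D\to\widetilde N\to N\to0
\]
whose fibre $\widetilde N_e$ over $e\in N$ is a $D$-torsor of class $e$.

\emph{Step 2: a Godeaux--Serre fourfold.} We follow \cite{Se,Ra}. Let $W$ be the regular representation of $\widetilde N$ and $\PP$ the space of lines in $W^{\oplus m}$, where $m\geq\dim W+4$. Let $U\subseteq\PP$ be the open set of $m$-tuples spanning $W$. Its complement has codimension at least $5$. A point of $\widetilde N$ fixing a point of $U$ acts on $W$ by a scalar, and this scalar is $1$ because $W$ has an invariant vector. So $\widetilde N$ acts freely on $U$, and $U/\widetilde N$ is smooth by flat descent.

Embed $\PP/\widetilde N$ in a projective space by the invariant forms of a suitable degree $d_0$. By Bertini's theorem, or by \cite[Thms.~1.1, 1.2]{Po} if $k$ is finite, $\dim\PP-4$ hypersurfaces of arbitrarily large degrees cut out a smooth projective fourfold $Z_0\subseteq U/\widetilde N$. Its preimage $Y_0\subseteq\PP$ is a complete intersection of invariant forms $f_1,\dots,f_r$. We take their degrees so large that $\omega_{Y_0}$ is ample. The quotient $X_0=Y_0/D$ is an $N$-torsor over $Z_0$, so it is smooth.

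A complete intersection of dimension at least $3$, smooth or not, has Picard group $\ZZ\cdot\OO(1)$ \cite[XII, Cor.~3.7]{SGA2}. Also, the homogeneous coordinate ring $R_0$ of $Y_0$ equals $\bigoplus_nH^0(\OO_{Y_0}(n))$. In particular $H^0(\OO_{Y_0})=k$, so $X_0$ is a variety and the $D$-linearisations of $\OO(n)$ form a torsor under $T$. Hence $\Pic(X_0)=\ZZ\oplus T$, and the punctured cone $C\to X_0$ over $Y_0$ is the torsor of a Cox family with Cox ring $R_0$.

For $e\in N$, the action $\widetilde N_e\times C\to C$ covers the automorphism $e$ of $X_0$. It induces an isomorphism of torsors $\widetilde N_e\times^DC\simeq e^*C$. Therefore
\begin{equation}\label{eq:delta}
N\subseteq\Aut_{\Pic}(X_0)\quad\text{and}\quad\delta(e)=e\ \text{ for all }e\in N.
\end{equation}
For the $D$-torsor $\pi\colon Y_0\to X_0$ we have $(\pi_*\OO)^\vee\simeq\pi_*\OO$ as $\pi_*\OO$-modules, so $\pi^*\omega_{X_0}\simeq\omega_{Y_0}$. Thus $\omega_{X_0}$ is ample, and $\Aut(X_0)$ is finite \cite{Ma}.

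\emph{Step 3: removing the other automorphisms.} Let $\shL$ be the pullback of $\OO_{Z_0}(1)$ to $X_0$, and let $V_d\subseteq H^0(X_0,\shL^d)$ be the image of the forms of degree $d$ on the ambient space of $Z_0$. Take $\sigma\in\Aut_{\Pic}(X_0)\setminus N$, of order $n$ say. An isomorphism $\sigma^*\shL\simeq\shL$ lets $\sigma$ act on $H^0(\shL^d)$, with $\sigma^n$ a scalar. The divisor of a section is $\sigma$-stable exactly when the section lies in one of the at most $n$ eigenspaces.

Let $V'$ be the intersection of such an eigenspace with $V_d$. Since $k(Z_0)=k(X_0)^N$ and $\sigma\notin N$, there are non-zero $u,v\in V_1$ such that $u/v$ is not $\sigma$-invariant. Ratios of elements of $V'$ are invariant, so $uV'\cap vV'=0$ and $2\dim V'\leq\dim V_{d+1}$. As $\dim V_d$ is eventually a polynomial of degree $4$, the codimension of $V'$ in $V_d$ tends to infinity with $d$.

The number of these subspaces, for all $\sigma$, is bounded independently of $d$. Smooth hypersurface sections of $Z_0$ are general if $k$ is infinite, and have positive density if $k$ is finite \cite[Thm.~1.1]{Po}. So we find $d$ with $dd_0>\max_i\deg f_i$, and $f\in V_d$ whose divisor $X\subseteq X_0$ is smooth and is stable under no element of $\Aut_{\Pic}(X_0)\setminus N$.

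\emph{Step 4: the group $N(X)$.} The preimage of $X$ in $Y_0$ is a complete intersection of invariant forms, of dimension $3$. As in Step 2, $X$ is a variety with $\Pic(X)=\ZZ\oplus T$ and Cox ring $R=R_0/(f)$, and $N\subseteq N(X)$.

Conversely, let $\phi\colon R\to R^c$ be an isomorphism. For the $\ZZ$-grading, $R_0$ has generators in degree $1$ and relations in degrees below $dd_0$. In these degrees $R_0\to R$ is bijective. So $\phi$ lifts to a graded homomorphism $\phi_0\colon R_0\to R_0^c$. It is surjective because $R_0^c$ is generated in degree $1$, hence bijective by counting dimensions. It maps $(f)$ into $(f)$, so $\phi_0(f)\in k^*f$. By Proposition~\ref{prop:proj}, $\phi_0$ comes from some $\sigma\in\Aut_{\Pic}(X_0)$ with $\delta(\sigma)=[c]$, and $\sigma$ preserves $X$. Thus $\sigma\in N$, and $[c]\in N$ by \eqref{eq:delta}.
\end{proof}

\subsection{Dependence on the ground field}

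\begin{corollary}\label{cor:fields}
For a perfect field $k$ the following are equivalent.
\begin{enumerate}
\item For every prime $\ell$, the group $k^*/k^{*\ell}$ is trivial or infinite.
\item Every projective $k$-scheme $X$ with $H^0(\OO_X)=k$ and $E(X)\neq0$ has infinitely many non-isomorphic Cox rings.
\item Every smooth projective threefold $X$ over $k$ with a unique Cox ring has $E(X)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1), and let $X$ have finitely many Cox rings. Then $E(X)$ is finite by Theorems~\ref{thm:class} and~\ref{thm:finite}. By Remark~\ref{rem:ext}, the finite group $E(X)/\ell$ is a product of copies of $k^*/k^{*\ell}$, so it vanishes for every $\ell$. Hence $E(X)=0$, which proves (2). Clearly (2) implies (3). If (1) fails for $\ell$, then Theorem~\ref{thm:realise} with $T=\ZZ/\ell$ and $N=k^*/k^{*\ell}$ shows that (3) fails.
\end{proof}

A Chevalley--Weil argument covers global function fields as well.

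\begin{proposition}\label{prop:fg}
Let $k$ be an infinite finitely generated field and $X$ a geometrically reduced projective $k$-scheme with $H^0(\OO_X)=k$. The Cox ring of $X$ is unique if and only if $E(X)=0$.
\end{proposition}

\begin{proof}
Suppose that $N(X)=E(X)$. If $\Pic(X)$ is torsion free, then $E(X)$ is divisible by Remark~\ref{rem:ext}. It has finite exponent by Theorem~\ref{thm:finite}, so it is zero.

Otherwise, restrict a Cox family to a subgroup $\ZZ/\ell$ to get a $\mu_\ell$-torsor $Y\to X$. Choose $x\in X(k')$ with $k'/k$ finite and separable. Over some finitely generated normal domain with fraction field $k$, the scheme $X$ extends to a proper scheme, $Y$ to a $\mu_\ell$-torsor over it, and $k'$ to a finite \'etale algebra. As $k$ is infinite, this domain has a prime of height one. Let $v$ be its valuation and $w$ an extension to $k'$, necessarily unramified.

Every $y\in X(k')$ extends to the valuation ring of $w$. So the class $[Y_y]\in k'^*/k'^{*\ell}$ has valuation $0$ modulo $\ell$. For $\sigma\in\Aut_{\Pic}(X)$, the image of $\delta(\sigma)$ in $k^*/k^{*\ell}$ becomes $[Y_{\sigma x}]/[Y_x]$ over $k'$. It is therefore never the class of a uniformiser of $v$. This contradicts the surjectivity of $E(X)\to k^*/k^{*\ell}$.
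\end{proof}

\begin{example}
Let $X$ be the smooth projective real curve $y^2=-(x^2+1)(x^2+4)$. It has genus one and no real points, so all its line bundles have even degree. The involution $\sigma(x,y)=(2/x,-2y/x^2)$ preserves $dx/y$. It is thus a translation of order two, and so lies in $\Aut_{\Pic}(X)$. The function $f=x^2+1$ has divisor of the form $2D$, and
\[
\sigma^*f=-f\cdot(y/xf)^2.
\]
So $D$ is not principal, and $\delta(\sigma)\neq0$ by Remark~\ref{rem:explicit}.

Let $P$ and $Q$ be the complex points with $x=i$ and $x=2i$. The function $g=y/((x-i)(x-2i))$ has divisor $\bar P+\bar Q-P-Q$ and satisfies $g\bar g=-1$. Hence the class of $P+Q$ does not come from $\Pic(X)$. The class of $2Q$ does, so the $2$-torsion class $P-Q$ does not. Thus $\Pic(X)[2]=\ZZ/2$. The group $E(X)=\Ext^1(\Pic(X),\{\pm1\})$ is killed by $2$, so it has order two by Remark~\ref{rem:ext}. Therefore $X$ has two Cox sheaves and a single Cox ring.
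\end{example}

\begin{example}\label{ex:imperfect}
Over an imperfect field, $N(X)$ can be infinite. Let $k_0$ be a separable closure of $\mathbb F_2(a)$ and $k=k_0(b)$. Let $X$ be the regular projective curve
\[
z^2+z=b+1/f,\qquad f=t^2+a.
\]
This double cover of the $t$-line is ramified only at the point $f=0$, which has degree two, and the different exponent there is two. So $X$ has genus one, and $\dv f$ is divisible by $2$. For $t\in\PP^1(k)$, the right hand side has a simple pole at $b=\infty$, so $X(k)=\emptyset$. By Riemann--Roch, all line bundles on $X$ have even degree.

Over $\kb$, the complement of $f=0$ is an affine line with coordinate $z+1/(t+\sqrt a)$. So $X_{\kb}$ is a cuspidal cubic. Any involution is a translation of this line, and fixes all classes of even degree. For $s\in k_0$, choose $w\in k_0$ with $w^2+w=1/(s^2+a)$. Then
\[
\sigma_s(t,z)=\Bigl(\frac{st+a}{t+s},\,z+w\Bigr)
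\]
is an involution of $X$, and $\sigma_s^*f=(s^2+a)f/(t+s)^2$. The elements $s^2+a$ are pairwise distinct in $k^*/k^{*2}$. By Remark~\ref{rem:explicit}, the classes $\delta(\sigma_s)$ are pairwise distinct.
\end{example}

\section{Cox rings as ungraded algebras}\label{sec:ungraded}

An ungraded isomorphism of Cox rings need not come from a self-map of the variety. We will see that it does induce a birational self-map of a non-uniruled variety, and that all the resulting maps are defined over one finite extension. We regard birational self-maps as automorphisms of the function field, and write ${}^s\psi=s\psi s^{-1}$.

\begin{lemma}\label{lem:field}
Let $k_0$ be a finitely generated field of characteristic zero, contained in an algebraically closed field $\Omega$. Let $Z$ be a smooth projective $k_0$-variety which is not geometrically uniruled, and let $\Gamma_1\subseteq\Aut_{k_0}(Z)$ be a finite group. There is a finite extension of $k_0$ over which every birational self-map $\psi$ of $Z_\Omega$ with
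\[
\psi^{-1}\circ{}^s\psi\in\Gamma_1\quad\text{for all }s\in\Aut(\Omega/k_0)
\]
is defined.
\end{lemma}

\begin{proof}
Such a $\psi$ has finitely many conjugates, so its field of definition $k_\psi$ is finite over $k_0$. The map $h(s)=\psi^{-1}\circ{}^s\psi$ is a homomorphism to $\Gamma_1$ whose kernel is the stabiliser of $\psi$. So $k_\psi/k_0$ is Galois, and $h$ embeds its Galois group in $\Gamma_1$.

Independently of $\psi$, choose a regular finitely generated domain $O$ with fraction field $k_0$, and a smooth projective model $\mathcal Z$ of $Z$ over $O$. We may assume that $\Gamma_1$ acts on $\mathcal Z$, faithfully on every fibre. No geometric fibre is ruled. Indeed, it would carry a free rational curve, which would deform to the generic fibre and make $Z$ uniruled \cite[IV.1.9, IV.1.10]{Ko}.

Let $O_w$ be the local ring at a height one prime of the normalisation of $O$ in $k_\psi$. Let $v$ be the valuation of $k_\psi(Z)$ given by the special fibre of $\mathcal Z_{O_w}$. We argue as in \cite{MM}. By Abhyankar's theorem \cite[VI.1.2]{Ko}, an exceptional divisor of a normal proper modification of a regular excellent scheme is ruled over its image. Apply this to the normalised graph of a birational self-map of $Z_{k_\psi}$. Since the special fibre is irreducible and not ruled, the map preserves $v$, and so acts on the residue field of $v$.

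An element $s$ of the inertia group of $w$ acts trivially on this residue field. Hence $\psi$ and ${}^s\psi$ act on it in the same way, and $h(s)$ is the identity on the special fibre. So $h(s)=1$, and the inertia group is trivial.

By purity of the branch locus, the normalisation of $O$ in $k_\psi$ is \'etale over $O$. Its degree is at most $|\Gamma_1|$. By the Hermite--Minkowski theorem for arithmetic schemes \cite{HH}, a connected scheme of finite type and dominant over $\ZZ$ has only finitely many \'etale covers of bounded degree. So only finitely many fields $k_\psi$ occur.
\end{proof}

From now on, $X$ is a smooth projective variety over a field $k$ of characteristic zero, and $\Pic(X)=\Lambda\oplus T$ with $\Lambda$ free of finite rank and $T$ finite. Fix a Cox family $\F$, and put $R=R_\F$ and $\bar R=R\otimes\kb$. The torsors of $\F$ and $\F_{|T}$ give morphisms
\[
P\to Y\to X_{\kb}.
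\]
The first is a torsor under a torus. The second is an \'etale Galois cover with group $\mu=\Hom(T,\kb^*)$, and $Y$ is connected because non-trivial torsion line bundles have no sections. We also write $\F_\lambda$ for pullbacks of $\F_\lambda$. Then
\[
\bar R=H^0(\OO_P)=\bigoplus_{\lambda\in\Lambda}V_\lambda,\qquad V_\lambda=H^0(Y,\F_\lambda).
\]
The localisations in the proof of Proposition~\ref{prop:proj} show that $P$ is open in $\Spec\bar R$. Since $P$ is smooth, $\bar R$ is a Krull domain with fraction field $K=\kb(P)$, and its localisations at height one primes are exactly the local rings of the prime divisors of $P$.

Consider the maximal rationally connected fibration $Y\dashrightarrow Z$ \cite[IV.5]{Ko}. On a dense open subset of $Y$ it is smooth and proper, with rationally connected fibres. The base $Z$ is not uniruled \cite[Cor.~1.4]{GHS}, and may be a point. Put $\Phi=\kb(Z)\subseteq K$. As $K$ is purely transcendental over $\kb(Y)$, the variety $Z$ is also the base of this fibration for a smooth projective model of $K$. By uniqueness of the fibration, $\Phi$ is stable under every automorphism of $K$ mapping $\kb$ onto itself. In particular, the group $\Aut(\bar R)$ of all $\kb$-algebra automorphisms acts on $\Phi$.

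\begin{lemma}\label{lem:faithful}
The subgroup $\mu\subseteq\Aut(\bar R)$ acts faithfully on $\Phi$.
\end{lemma}

\begin{proof}
The kernel preserves a general fibre $F$ of $Y\dashrightarrow Z$ and acts freely on it. So its order divides $\chi(\OO_F)$, which is $1$ since $F$ is rationally connected.
\end{proof}

Choose a finitely generated field $k_0\subseteq k$ over which $X$ and $\F$ are defined. Then $\Aut(\kb/k_0)$ acts on $\bar R$, preserving the grading.

\begin{proposition}\label{prop:gamma}
There is a finite group $\Gamma_1\subseteq\Aut(\Phi/\kb)$ such that $\alpha^{-1}\circ{}^s\alpha$ acts on $\Phi$ by an element of $\Gamma_1$, for all $\alpha\in\Aut(\bar R)$ and $s\in\Aut(\kb/k_0)$.
\end{proposition}

\begin{proof}
Let $Y_\eta$ be the generic fibre of the fibration, a smooth proper $\Phi$-variety, and let $P_\eta=P\times_YY_\eta$. By properness, a prime divisor of $P$ meets $P_\eta$ if and only if its valuation is trivial on $\Phi$, and likewise for $Y$. Hence
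\[
B=H^0(\OO_{P_\eta})=\bigoplus_{\lambda\in\Lambda}H^0(Y_\eta,\F_\lambda)
\]
is the intersection of those localisations of $\bar R$ at height one primes that contain $\Phi$. So $B$ is stable under $\Aut(\bar R)$.

The domain $B$ is graded by a free abelian group, so its units are homogeneous. As $B_0=\Phi$, the degree identifies $B^*/\Phi^*$ with
\[
\Lambda'=\{\lambda\in\Lambda\mid\F_\lambda\text{ is trivial on }Y_\eta\},
\]
and the coset corresponding to $\lambda$ is $B_\lambda\setminus\{0\}$. Thus $\Aut(\bar R)$ acts on $\Lambda'$. Let $\Delta$ be the kernel of this action, and $\Gamma_1$ its image in $\Aut(\Phi/\kb)$. Each $s$ preserves the grading, so it acts trivially on $\Lambda'$. Therefore $\alpha^{-1}\circ{}^s\alpha\in\Delta$. It remains to prove that $\Gamma_1$ is finite.

Choose non-zero generators $f_1,\dots,f_m$ of the field $\Phi$ over $\kb$. Let $D$ be the reduced divisor on $X$ that is the image of their poles on $Y$. Every component of the preimage of $D$ in $Y$ is conjugate to one of these poles under $\mu$ and $\Gal(\kb/k)$. Both groups preserve $\Phi$, so no such component meets $Y_\eta$. For a large multiple $n$ of $|T|$, the class $\lambda$ of $nD$ thus lies in $\Lambda'$, and each $f_i$ is a ratio of two elements of $V_\lambda$. All such ratios lie in $\Phi$. So the closure $Z'$ of the image of $Y$ under the linear system $V_\lambda$ has function field $\Phi$.

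The group $\Delta$ preserves the finite dimensional space $V_\lambda=\bar R\cap B_\lambda$. Hence $\Gamma_1$ lies in the linear algebraic group of automorphisms of $Z'$ induced by projective transformations. If this group were infinite, it would contain $\mathbb G_a$ or $\Gm$, whose orbits would make $Z'$ uniruled. So $\Gamma_1$ is finite.
\end{proof}

\begin{theorem}\label{thm:ungraded}
There are only finitely many $[c]\in E(X)$ such that $R^c$ and $R$ are isomorphic as ungraded $k$-algebras.
\end{theorem}

\begin{proof}
By equivariant resolution, we may take $Z$ smooth and projective with a regular action of $\Gamma_1$. Enlarge $k_0$ to a finitely generated subfield of $\kb$ over which $Z$, the map $Y\dashrightarrow Z$ and the elements of $\Gamma_1$ are defined. By Proposition~\ref{prop:gamma} and Lemma~\ref{lem:field}, all automorphisms of $\Phi$ induced by $\Aut(\bar R)$ are defined over a single finite extension $k_1/k_0$. The field $k'=kk_1$ is finite over $k$.

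Let $\phi\colon R^c\to R$ be an isomorphism of $k$-algebras. We may assume that $c$, and the function $b$ of Remark~\ref{rem:kummer}, are pulled back along $\Lambda\oplus T\to T$. The Galois cocycle $e$ of that remark then takes values in $\mu$. For $\alpha=\phi\circ\theta^{-1}\in\Aut(\bar R)$ and $s\in\Gal(\kb/k)$ we have
\[
\alpha^{-1}\circ{}^s\alpha=\theta\circ({}^s\theta)^{-1}=e_s^{-1}.
\]
If $s$ fixes $k'$, the left hand side acts trivially on $\Phi$, and then $e_s=1$ by Lemma~\ref{lem:faithful}. So $e$ factors through the finite set $\Gal(\kb/k)/\Gal(\kb/k')$. There are only finitely many such cocycles with values in $\mu$, and $e$ determines $[c]$.
\end{proof}

\begin{corollary}\label{cor:ungraded}
Assume moreover that $k^*/k^{*\ell}$ is trivial or infinite for every prime $\ell$. If $E(X)\neq0$, then $X$ has infinitely many Cox rings that are pairwise non-isomorphic as ungraded $k$-algebras. Over a number field, this applies to every smooth projective variety whose Picard group has non-trivial torsion.
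\end{corollary}

\begin{proof}
By Remark~\ref{rem:ext}, $E(X)$ is infinite, so Theorem~\ref{thm:ungraded} gives the first claim. Over a number field, $\Pic(X)$ is finitely generated by the theorems of Mordell--Weil and N\'eron--Severi, and every $k^*/k^{*\ell}$ is infinite.
\end{proof}

\begin{example}\label{ex:elliptic}
Theorem~\ref{thm:ungraded} fails if the Picard group is not finitely generated. Let $C$ be the elliptic curve $y^2=x^3-x$ over $\QQ$, let $k=\bigcup_n\QQ(C^n)$, and let $X=C_k$. The projections give points $P_1,P_2,\ldots\in X(k)$. Since $x$ is not a constant times a square on $C$ over any field, the elements $x(P_i)$ are pairwise distinct in $k^*/k^{*2}$.

Pull back a Cox family $\F$ by translation by $P_i$, and reindex by the induced automorphism of $\Pic(X)$. This gives Cox families $\F^{(i)}$, whose Cox rings are all isomorphic to $R_\F$ as ungraded algebras. Translations fix the $2$-torsion class $\frac12\dv x$. For $\F$, the corresponding double cover adjoins $\sqrt{ax}$ for some $a\in k^*$. For $\F^{(i)}$, its fibre over the origin therefore has class $a\,x(P_i)$. So the families $\F^{(i)}$ are pairwise non-isomorphic.
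\end{example}

\begin{thebibliography}{ADHL}

\bibitem[ADHL]{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface, \emph{Cox rings}, Cambridge University Press, 2015.

\bibitem[AG]{AG} I.~Arzhantsev, S.~Gaifullin, \emph{Cox rings, semigroups and automorphisms of affine algebraic varieties}, arXiv:0810.1148.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, \emph{La descente sur les vari\'et\'es rationnelles, II}, Duke Math. J. 54 (1987).

\bibitem[DP]{DP} U.~Derenthal, M.~Pieropan, \emph{Cox rings over nonclosed fields}, J. London Math. Soc. 99 (2019), arXiv:1408.5358.

\bibitem[Du]{Du} A.~Duncan, \emph{Twisted forms of toric varieties}, arXiv:1408.4039.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris, J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

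\bibitem[HH]{HH} S.~Harada, T.~Hiranouchi, \emph{Smallness of fundamental groups for arithmetic schemes}, J. Number Theory 129 (2009), arXiv:0803.2096.

\bibitem[HMT]{HMT} A.~Hochenegger, E.~Martinengo, F.~Tonini, \emph{Cox rings of algebraic stacks}, arXiv:2004.01445.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ma]{Ma} H.~Matsumura, \emph{On algebraic groups of birational transformations}, Atti Accad. Naz. Lincei Rend. 34 (1963).

\bibitem[MM]{MM} T.~Matsusaka, D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).

\bibitem[Po]{Po} B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. 160 (2004).

\bibitem[Ra]{Ra} M.~Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque 64 (1979).

\bibitem[Ro]{Ro} M.~Rosenlicht, \emph{Some rationality questions on algebraic groups}, Ann. Mat. Pura Appl. 43 (1957).

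\bibitem[Se]{Se} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\end{thebibliography}

\end{document}
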